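\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\res}{{\upharpoonright}}

\begin{document}

\begin{center}
\textbf{\Large On the definability of maximal ideal independent families}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\small Abstract}
\end{center}

\begin{center}
{\small We determine the least possible complexity of an infinite maximal ideal independent family of subsets of $\omega$. There is such a family which is $G_\delta$, and there is none which is $F_\sigma$ in $[\omega]^\omega$. The simplest examples known before were coanalytic and needed an assumption such as $\mathbf V=\mathbf L$. The lower bound is proved by means of Mathias generics for an idempotent ultrafilter, a method due to Horowitz and Shelah.}\footnote{Date: December 2026}
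\end{center}

When Zorn's lemma produces a maximal family of reals, it is natural to ask whether such a family could have been written down explicitly. For the two best known examples the answer is negative:

\textbf{Theorem ([Ma], [Mi]):} An infinite mad family is never analytic, and neither is a maximal independent family.

For other examples it is positive. Horowitz and Shelah found a Borel maximal eventually different family [HwSh:1089] and a Borel maximal cofinitary group [HwSh:1095], and Schrittesser [Sc] showed that the former can be taken closed.

This paper deals with a common generalization of almost disjointness and independence. A family of infinite subsets of $\omega$ is \emph{ideal independent} if none of its members is almost contained in a finite union of other members. Maximal such families were studied by Monk [Mo], and their least size $\mathfrak s_{mm}$ was investigated in [CGM] and [BCFS]. As for definability, Millhouse and Schembecker [MiSc] proved that if there is a $\Sigma^1_2$ maximal ideal independent family then there is a $\Pi^1_1$ one, so that a coanalytic example exists in $\mathbf L$. Fischer, Khomskii, Li and Millhouse [FKLM, Theorem 23] recently carried this reduction to higher projective levels under an additional hypothesis. As far as we know, the counterpart of the theorem above has remained undecided:

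\textbf{Question:} Is there an analytic maximal ideal independent family? If so, how simple can it be?

We answer both parts: the optimal complexity is $G_\delta$. For the upper bound, we attach to each finite $F\subseteq 2^\omega$ an ideal $J_F$. A set lying in none of these ideals can be thinned so that it falls into $J_F$ exactly when $F$ contains a prescribed real $z$. As in [HwSh:1089], we then let $z$ be a code for the set being thinned. No ultrafilters are needed here.

The lower bound takes most of the work, and follows the strategy by which Horowitz and Shelah [HwSh:1151] ruled out analytic mad families of subspaces of $\bigoplus_{n<\omega}\mathbb F_2$. They obtain an idempotent ultrafilter on this space from Glazer's argument, apply maximality to a Mathias generic for it, and end up with two members of the family that overlap too much. In our setting an infinite overlap is no contradiction. We need two members that both contain an entire \emph{piece}, meaning what is left of a member after finitely many others are removed. To get them, we regard vectors as finite subsets of $\omega$ and take the idempotent to be minimal with respect to passing to subsets. Minimality lets us cut a typical finite set into a first part, covered by a member from a prescribed open set, and a remainder which is again typical. Repeated cutting then covers a piece of the generic set from two disjoint open sets.

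\textbf{Definition 1:} a. $\A\subseteq[\omega]^\omega$ is an \emph{ideal independent family} if $\A$ is infinite and $a\not\subseteq^*\bigcup F$ whenever $a\in\A$ and $F\subseteq\A\setminus\{a\}$ is finite. It is \emph{maximal} if no larger subset of $[\omega]^\omega$ is ideal independent. Any countably infinite set may be used in place of $\omega$.

b. $\mathcal P(\omega)$ carries the Cantor topology, and $[\omega]^\omega$ is a $G_\delta$ subspace of it. For $t\in 2^{<\omega}$, $[t]$ is the set of $a\subseteq\omega$ whose characteristic function extends $t$. We identify $m$ with $\{0,\dots,m-1\}$.

c. A family of sets is \emph{hereditary} if it is closed under taking subsets.

We shall prove:

\textbf{Theorem 2:} a. There is a $G_\delta$ maximal ideal independent family.

b. No maximal ideal independent family is $F_\sigma$ in $[\omega]^\omega$. In particular, none is closed in $[\omega]^\omega$.

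We begin with clause (a).

\textbf{Definition 3:} a. Let ${}^n2$ be the set of binary strings of length $n$, let $N_n=(n+1)2^{2^n}$, and let $\Omega_n$ be the set of functions from ${}^n2$ to $N_n$. Let $\Omega=\bigcup_{n<\omega}\Omega_n$.

b. For $S\subseteq{}^n2$, an \emph{$S$-flat} of $\Omega_n$ is the set of all functions in $\Omega_n$ that agree with a given one outside $S$. For $X\subseteq\Omega$ let
\[
\delta_{n,S}(X)=\max\Big\{\frac{|X\cap Q|}{|Q|}: Q\text{ is an $S$-flat of }\Omega_n\Big\}.
\]

c. For finite $F\subseteq2^\omega$, let $F\res n=\{z\res n:z\in F\}$ and
\[
J_F=\{X\subseteq\Omega:\ \sup_n\,(n+1)\,\delta_{n,F\res n}(X)<\infty\}.
\]
Let $J$ be the union of all the $J_F$.

\textbf{Observation 4:} a. Each $J_F$ is an ideal containing the finite sets, and $\Omega\notin J_F$.

b. If $F\subseteq F'$ then $J_F\subseteq J_{F'}$.

c. For each $m$, the set $\{(X,z_1,\dots,z_m):X\in J_{\{z_1,\dots,z_m\}}\}$ is $\sigma$-compact. So is $J$.

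\textbf{Proof:} Each $\delta_{n,S}$ is monotone and subadditive, vanishes on sets disjoint from $\Omega_n$, and takes the value $1$ on $\Omega$. This gives (a). If $S\subseteq S'$ then every $S'$-flat is a disjoint union of $S$-flats, so $\delta_{n,S'}\le\delta_{n,S}$. This gives (b). The value $\delta_{n,\{z_1,\dots,z_m\}\res n}(X)$ depends continuously on $(X,z_1,\dots,z_m)$, so the tuples for which the supremum is at most $k$ form a compact set. Finally, $J$ is the union over $m$ and $k$ of the projections of these sets. $\square$

\textbf{Definition/Observation 5:} Order the flats of each $\Omega_n$ lexicographically. Let $Q_{n,S}(X)$ be the first $S$-flat at which the maximum defining $\delta_{n,S}(X)$ is attained. For $z\in2^\omega$ let
\[
X[z]=X\cap\bigcup\{Q_{n,S}(X): n<\omega,\ S\subseteq{}^n2\setminus\{z\res n\}\}.
\]
Then:

a. The map $(X,z)\mapsto X[z]$ is continuous.

b. $X[z]\in J_{\{z\}}$.

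c. If $X\notin J$ and $z\notin F$, then $X[z]\notin J_F$.

\textbf{Proof:} The set $X[z]\cap\Omega_n$ depends only on $X\cap\Omega_n$ and $z\res n$, which gives (a).

If $z\res n\notin S$, then all functions in $Q_{n,S}(X)$ have the same value at $z\res n$. So the functions in $X[z]\cap\Omega_n$ take at most $2^{2^n}$ values at $z\res n$. The $N_n$ functions in a $\{z\res n\}$-flat take distinct values there. Hence $\delta_{n,\{z\res n\}}(X[z])\le 2^{2^n}/N_n=1/(n+1)$, which gives (b).

If $z\notin F$, then $z\res n\notin F\res n$ for all large $n$. For such $n$ we have $X\cap Q_{n,F\res n}(X)\subseteq X[z]\subseteq X$, hence $\delta_{n,F\res n}(X[z])=\delta_{n,F\res n}(X)$. As $X\notin J_F$, (c) follows. $\square$

\textbf{Definition 6:} We list finite subsets of $2^\omega$ in lexicographic order, which makes $[2^\omega]^{<\omega}$ a standard Borel space. By interleaving binary sequences, fix a Borel injection $c$ from the disjoint union of $\mathcal P(\Omega)$ and $\mathcal P(\Omega)\times[2^\omega]^{<\omega}$ into $2^\omega$. Let
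\[
Z=\{c(X):X\notin J\}\cup\{c(Y,F):Y\in J_F\}.
\]
a. If $z=c(X)\in Z$, let $a_z=X[z]$. If $z=c(Y,F)\in Z$, let $a_z=\Omega[z]$. If $z\notin Z$, let $a_z=\emptyset$.

b. If $z=c(X)\in Z$, let $b_z=a_z$. If $z=c(Y,F)\in Z$, let $b_z=a_z\cup(Y\setminus\bigcup_{w\in F}a_w)$.

c. Let $\B=\{b_z:z\in Z\}$.

\textbf{Observation 7:} a. The map $z\mapsto b_z$ is injective on $Z$, and $\B$ is an ideal independent family.

b. Every subset of $\Omega$ either contains a member of $\B$ or is covered by finitely many members of $\B$. Hence $\B$ is maximal.

c. $\B$ is Borel.

\textbf{Proof:} a. Fix $z\in Z$ and let $J^z=\bigcup\{J_F:z\notin F\}$. By Observation 4, this is an ideal containing the finite sets. By 5(c), $a_z\notin J^z$.

We claim that $a_z\cap b_w\in J^z$ for every $w\in Z\setminus\{z\}$. By 5(b), $a_w\in J_{\{w\}}\subseteq J^z$. It remains to consider $b_w\setminus a_w$ when $w=c(Y,F)$. If $z\in F$, this set is disjoint from $a_z$. If $z\notin F$, it is a subset of $Y\in J_F\subseteq J^z$. This proves the claim.

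Therefore $a_z$, and with it $b_z$, is not almost contained in a finite union of sets $b_w$ with $w\neq z$. In particular the $b_z$ are infinite and pairwise distinct. The set $Z$ is infinite, as it contains $c(\emptyset,F)$ for every $F$.

b. If $X\notin J$ then $b_{c(X)}\subseteq X$. If $X\in J_F$ then $X\subseteq b_{c(X,F)}\cup\bigcup_{w\in F\cap Z}b_w$. In either case, if $X\notin\B$ then $\B\cup\{X\}$ is not ideal independent.

c. By the Lusin--Souslin theorem [Ke, 15.2], a Borel injection defined on a Borel set has Borel range and Borel inverse. So by 4(c) the set $Z$ is Borel, and by 5(a) the maps $z\mapsto a_z$ and $z\mapsto b_z$ are Borel. By (a), the same theorem shows that $\B$ is Borel. $\square$

To lower the complexity we let each member carry its own witness, a device familiar from [MiSc] and [Sc].

\textbf{Proof of Theorem 2(a):} Every Borel set is an injective continuous image of a closed subset of $\omega^\omega$ [Ke, 13.7], and $\omega^\omega$ is homeomorphic to $[\omega]^\omega$. So there are a $G_\delta$ set $C\subseteq\mathcal P(\omega)$ and a continuous bijection $g:C\to\B$. We work on the disjoint union $\Omega\sqcup\omega$. The set $\{g(x)\cup x:x\in C\}$ is the graph of $g$. It is closed in $\mathcal P(\Omega)\times C$, hence $G_\delta$ in $\mathcal P(\Omega\sqcup\omega)$.

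Fix distinct $d_1,d_2\in\B$. Let $d_l'=d_l\cup\omega$ for $l=1,2$, and let $b'=b\cup g^{-1}(b)$ for every other $b\in\B$. The family $\B'=\{b':b\in\B\}$ differs from the graph in finitely many points, so it is $G_\delta$. It is ideal independent because $b'\cap\Omega=b$.

Let $X\subseteq\Omega\sqcup\omega$ with $X\notin\B'$. If $X\cap\Omega$ is covered by finitely many $b\in\B$, then $X$ is covered by the corresponding sets $b'$ together with $d_1'$. Otherwise, by 7(b), $b\subseteq X$ for some $b\in\B$. Then $b'\subseteq X\cup d_l'$, where $l$ is chosen so that $d_l\ne b$. Thus $\B'$ is maximal. $\square$

We turn to Theorem 2(b). From now on $\A$ is a maximal ideal independent family which is $F_\sigma$ in $[\omega]^\omega$, and we aim at a contradiction.

\textbf{Notation 8:} a. $V=[\omega]^{<\omega}$ and $V_m=\{s\in V:s\cap m=\emptyset\}$. The set $\A\cup V$ is $\sigma$-compact. We write it as an increasing union of compact sets $K_j$ $(j<\omega)$ with $\emptyset\in K_0$.

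b. $I$ is the ideal generated by $\A\cup V$. For $a\in\A$, $I_a$ is the ideal generated by $(\A\setminus\{a\})\cup V$. As $\A$ is infinite and ideal independent, $\omega\notin I$.

c. The ideals in (b) have $\sigma$-compact sets of generators, so each is an increasing union of nonempty compact hereditary sets. We write $I=\bigcup_kL_k$ and $I_a=\bigcup_kL_{a,k}$ in this way. Note that a set outside a compact family has a finite initial segment outside that family.

d. A \emph{piece} of $a\in\A$ is a cofinite subset of $a\setminus\bigcup F$, for some finite $F\subseteq\A\setminus\{a\}$. For $X\subseteq\omega$, $\A(X)$ is the set of $a\in\A$ that have a piece contained in $X$.

\textbf{Observation 9:} a. A piece of $a$ does not belong to $I_a$. In particular, it is infinite and is not contained in two different members of $\A$.

b. If $X\notin I$ then $\A(X)$ is uncountable.

\textbf{Proof:} Clause (a) restates ideal independence. For (b), let $X\notin I$. The family $\A\cup\{X\}$ is not ideal independent, and $X$ is not almost covered by finitely many members of $\A$. So $a\subseteq^*X\cup\bigcup F$ for some $a\in\A$ and some finite $F\subseteq\A\setminus\{a\}$. That is, $\A(X)\neq\emptyset$.

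Suppose that $\A(X)=\{a_n:n<\omega\}$, possibly with repetitions. Choose finite sets $s_n\subseteq X\setminus(a_0\cup\dots\cup a_n)$ with $s_n\notin L_n$, and let $Y=\bigcup_ns_n$. Then $Y\notin I$, so $\emptyset\ne\A(Y)\subseteq\A(X)$. This is impossible, as every $Y\cap a_n$ is finite. $\square$

\textbf{Definition 10:} a. For $A\subseteq V$ and $s\in V$, let $A/s=\{r\in V:s\cup r\in A\}$. For ultrafilters $E_1,E_2$ on $V$, let
\[
E_1\oplus E_2=\{A\subseteq V:\{s:A/s\in E_2\}\in E_1\}.
\]

b. $\DD$ is the set of ultrafilters on $V$ that contain every $V_m$ and every $V\setminus L_k$.

c. $E\le E'$ means that every hereditary member of $E'$ belongs to $E$.

Under symmetric difference, $V$ is the vector space $\bigoplus_{n<\omega}\mathbb F_2$, and on $\DD$ the operation $\oplus$ agrees with the one in [HwSh:1151]. We shall use the Ellis--Numakura lemma, on which Glazer's proof of Hindman's theorem rests: every nonempty closed subsemigroup of $(\beta V,\oplus)$ contains an idempotent [HiSt, Theorem 2.5].

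\textbf{Fact 11:} There is $D\in\DD$ such that:

a. $D\oplus D=D$.

b. $\{E\in\DD:E\le D\}$ is a closed subsemigroup of $\beta V$.

c. If $E\in\DD$ is idempotent and $E\le D$, then $D\le E$.

We fix such a $D$ and postpone the proof of its existence. Let $D_h$ be the set of hereditary members of $D$. It is closed under finite intersections and contains every $V_m$. The symbol $\bar A$ will always stand for a sequence $(A_m:m<\omega)$ of members of $D_h$.

For $A\in D_h$ let $A^*=\{s:A/s\in D\}$. This is a hereditary subset of $A$, and $A^*\in D$ by 11(a). Moreover, if $s\in A^*$ then $A/s\in D_h$, and hence $A^*/s=(A/s)^*\in D_h$.

\textbf{Definition/Observation 12:} Call $X\subseteq\omega$ \emph{$\bar A$-generic} if $X\notin I$ and $[X\setminus m]^{<\omega}\subseteq A_m$ for infinitely many $m$.

a. For every $\bar A$ there is an $\bar A$-generic set.

b. Given $\bar A^i$ $(i<\omega)$, there is $\bar A$ such that every $\bar A$-generic set is $\bar A^i$-generic for all $i$.

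\textbf{Proof:} For (a), we build a block sequence in the way that the forcing $\mathbb Q_D$ of [HwSh:1151] does. Let $m_0=0$. We choose $y_n\in V_{m_n}\setminus L_n$ such that
\[
y_i\cup\dots\cup y_n\in A^*_{m_i}\quad\text{for all }i\le n,
\]
and we let $m_{n+1}=\max(y_n)+1$. By the remarks above, these are finitely many demands on $y_n$, each satisfied on a set in $D$. Let $X=\bigcup_ny_n$. Then $X$ belongs to no $L_n$, and $[X\setminus m_i]^{<\omega}\subseteq A_{m_i}$ for every $i$.

For (b), take $A_m=\bigcap_{i\le m}A^i_m$. $\square$

Next we isolate the part of $\A$ that generic sets can reach. The pruning resembles the one in T\"ornquist's proof [T\"o] of Mathias' theorem.

\textbf{Observation 13:} There is a nonempty compact $K\subseteq\A\cup V$ with the following property. If $K\cap[t]\ne\emptyset$, then for every $\bar A$ there is an $\bar A$-generic $X$ such that $\A(X)\cap K\cap[t]$ is uncountable.

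\textbf{Proof:} Call $(j,t)$ \emph{rich} if for every $\bar A$ there is an $\bar A$-generic $X$ such that $\A(X)\cap K_j\cap[t]$ is uncountable. By 12(b), there is $\bar A^0$ such that $\A(X)\cap K_j\cap[t]$ is countable whenever $X$ is $\bar A^0$-generic and $(j,t)$ is not rich. By 12(a) and 9(b), there is $j$ such that $(j,\emptyset)$ is rich. Fix it, and let $K$ be the set of all $a\subseteq\omega$ such that $(j,t)$ is rich whenever $a\in[t]$. Then $K$ is compact, and $K\subseteq K_j$ because $K_j$ is closed.

Let $(j,t)$ be rich and let $\bar A$ be given. Applying richness to $(A_m\cap A^0_m:m<\omega)$, we get $X$, generic for both $\bar A$ and $\bar A^0$, such that $\A(X)\cap K_j\cap[t]$ is uncountable. By the choice of $\bar A^0$, the set $(\A(X)\cap K_j)\setminus K$ is countable. So $\A(X)\cap K\cap[t]$ is uncountable. This applies to $t=\emptyset$, so $K\neq\emptyset$, and it applies to every $t$ with $K\cap[t]\ne\emptyset$. $\square$

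Fix such a $K$. Let $T=\{t\in2^{<\omega}:K\cap[t]\ne\emptyset\}$, and for $t\in T$ let
\[
\Cov(t)=\{s\in V:s\subseteq a\text{ for some }a\in K\cap[t]\}.
\]
The minimality of $D$ enters in the next step.

\textbf{Definition/Observation 14:} Let $t\in T$. A \emph{$(t,\bar A)$-cut} of a nonempty $r\in V$ is a number $m>\min(r)$ such that
\[
r\cap m\in\Cov(t)\quad\text{and}\quad r\setminus m\in A_m.
\]
Let $\Delta(t,\bar A)$ be the set of $s\in V$ all of whose nonempty subsets have a $(t,\bar A)$-cut. Then $\Delta(t,\bar A)\in D_h$ for every $\bar A$.

\textbf{Proof:} The sets $\Delta(t,\bar A)$ are hereditary by definition. Let $\mathcal C$ be the set of $E\in\DD$ such that $E\le D$ and $\Delta(t,\bar A)\in E$ for all $\bar A$. It is closed in $\beta V$.

\textbf{Subclaim 1:} $\mathcal C\ne\emptyset$.

Proof: We verify the finite intersection property. Finitely many sequences $\bar A$ can be replaced by their coordinatewise intersection. So it suffices, given $A\in D_h$, $\bar A$ and $k$, to find $s\in A\cap\Delta(t,\bar A)$ with $s\notin L_k$.

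Apply Observation 13 to $(A\cap A_m:m<\omega)$. We get a set $X$ for which
\[
M=\{m:[X\setminus m]^{<\omega}\subseteq A\cap A_m\}
\]
is infinite, distinct $a_i\in\A\cap K\cap[t]$ $(i<\omega)$, and a piece $p_i\subseteq X$ of each $a_i$. Let $((i_n,k_n):n<\omega)$ list $\omega\times\omega$. By 9(a), no tail of $p_i$ is in $I_{a_i}$. So we can choose $m_0<m_1<\cdots$ in $M$ such that
\[
s_n:=p_{i_n}\cap[m_n,m_{n+1})\notin L_{a_{i_n},k_n}.
\]
The set $Y=\bigcup_ns_n$ belongs to no $I_{a_i}$. Every finite subset of $\A$ omits some $a_i$, so $Y\notin I$.

Take a finite $s\subseteq Y$ with $s\notin L_k$. As $s\subseteq X\setminus m_0$, we have $s\in A$. Let $r\subseteq s$ be nonempty, say $\min(r)\in[m_n,m_{n+1})$. Then $r\cap m_{n+1}\subseteq s_n\subseteq a_{i_n}$, and $r\setminus m_{n+1}\in A_{m_{n+1}}$ because $m_{n+1}\in M$. So $m_{n+1}$ is a $(t,\bar A)$-cut of $r$. Hence $s\in\Delta(t,\bar A)$, and Subclaim 1 is proved.

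\textbf{Subclaim 2:} If $E_1,E_2\in\mathcal C$ then $E_1\oplus E_2\in\mathcal C$.

Proof: By 11(b), we only have to show that $\Delta(t,\bar A)\in E_1\oplus E_2$ for a given $\bar A$. Let $\bar A^*=(A_m^*:m<\omega)$. As $\Delta(t,\bar A^*)\in E_1$, it suffices to show that $\Delta(t,\bar A)/s_1\in E_2$ for each $s_1\in\Delta(t,\bar A^*)$.

For each nonempty $r\subseteq s_1$ fix a $(t,\bar A^*)$-cut $m(r)$. Then $A_{m(r)}/(r\setminus m(r))\in D_h$. As $E_2\in\mathcal C$, the set
\[
B=\Delta(t,\bar A)\cap\bigcap_{\emptyset\ne r\subseteq s_1}\Big(V_{m(r)}\cap \big(A_{m(r)}/(r\setminus m(r))\big)\Big)
\]
belongs to $E_2$. Let $s_2\in B$, let $r'\subseteq s_1\cup s_2$ be nonempty, and put $r=r'\cap s_1$. If $r=\emptyset$, then $r'\subseteq s_2$, so $r'$ has a $(t,\bar A)$-cut. Otherwise let $m=m(r)$, so $m>\min(r')$. As $s_2\cap m=\emptyset$, we have $r'\cap m=r\cap m\in\Cov(t)$. Also $r'\setminus m\subseteq(r\setminus m)\cup s_2\in A_m$. So $m$ is a $(t,\bar A)$-cut of $r'$. Thus $B\subseteq\Delta(t,\bar A)/s_1$, and Subclaim 2 is proved.

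By the two subclaims, $\mathcal C$ contains an idempotent $E$. By 11(c) we have $D\le E$, so the hereditary sets $\Delta(t,\bar A)\in E$ belong to $D$. $\square$

\textbf{Observation 15:} Let $\Ss\subseteq V$ be hereditary, and suppose that there is no infinite $q\subseteq\omega$ with $[q]^{<\omega}\subseteq\Ss$. Then for every $t\in T$ there is $A\in D_h$ such that $\Ss\cap A\subseteq\Cov(t)$.

\textbf{Proof:} Write $u<s$ if every element of $u$ is below every element of $s$. For $u\in V$ let $\Ss_u=\{s\in V:u<s,\ u\cup s\in\Ss\}$. Call $u$ \emph{good} if for every $t\in T$ there is $A\in D_h$ with $\Ss_u\cap A\subseteq\Cov(t)$. We have to show that $\emptyset$ is good.

We claim that if $u\cup\{n\}$ is good whenever $u<\{n\}$, then $u$ is good. For each $m$, intersecting finitely many members of $D_h$, choose $A_m\in D_h$ such that
\[
\Ss_{u\cup\{n\}}\cap A_m\subseteq\Cov(t')
\]
whenever $u<\{n\}$, $n<m$ and $t'\in T$ has length $m$. Given $t\in T$, let $A=\Delta(t,\bar A)\cap V_{|t|}$. By Observation 14, $A\in D_h$.

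Let $s\in\Ss_u\cap A$. As $\emptyset\in\Cov(t)$, we may assume that $s\neq\emptyset$. Let $n=\min(s)$ and let $m$ be a $(t,\bar A)$-cut of $s$, so $m>n\ge|t|$. Choose $a\in K\cap[t]$ containing $s\cap m$, and let $t'\in T$ be the string of length $m$ with $a\in[t']$. As $\Ss$ is hereditary, $s\setminus m\in\Ss_{u\cup\{n\}}\cap A_m$. So $s\setminus m\subseteq a'$ for some $a'\in K\cap[t']$. Since $a'\cap m=a\cap m$, we have $s\subseteq a'$ and $a'\in[t]$. Thus $s\in\Cov(t)$, and the claim is proved.

If $\emptyset$ were not good, the claim would give $n_0<n_1<\cdots$ such that no $\{n_0,\dots,n_i\}$ is good. A set $u\notin\Ss$ is good, since then $\Ss_u=\emptyset$. So every finite subset of $\{n_i:i<\omega\}$ would lie in $\Ss$, contrary to the assumption. $\square$

\textbf{Finishing the proof of Theorem 2(b):} As $K$ is uncountable, there are incompatible $t_1,t_2\in T$. Call $s\in V$ \emph{shared} if $s\in\Cov(t_1)\cap\Cov(t_2)$. Subsets of shared sets are shared. Suppose that all finite subsets of an infinite set $p$ are shared. By compactness, there are $a_1\in K\cap[t_1]$ and $a_2\in K\cap[t_2]$ containing $p$. Being infinite, they belong to $\A$, and they are distinct. So by 9(a):

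$(*)$ Every piece has a finite subset which is not shared.

For $j\ge1$ let
\[
P_j=\{a\setminus(b_1\cup\dots\cup b_j):\ a,b_1,\dots,b_j\in K_j,\ a\cap j\ne b_i\cap j\text{ for }1\le i\le j\}.
\]
This set is compact, and each of its infinite members is a piece. Conversely, every piece is a cofinite subset of a member of some $P_j$: take $j$ large and let the unused $b_i$ be empty. Let $\Ss_j$ consist of all subsets of the sets $p\cap[m,n]$, where $p\in P_j$, $m\le n$ and $p\cap[m,n)$ is shared.

We check that Observation 15 applies to $\Ss_j$. Suppose that $q$ is infinite and $[q]^{<\omega}\subseteq\Ss_j$, and let $m=\min(q)$. For each $l>m$, choose $p_l\in P_j$ and $m_l\le n_l$ such that $q\cap l\subseteq p_l\cap[m_l,n_l]$ and $p_l\cap[m_l,n_l)$ is shared. Then $m_l\le m$ and $n_l\to\infty$. A subsequence of the $p_l$ converges to some $p\in P_j$. We have $q\subseteq p$, so $p$ is infinite and $p\setminus m$ is a piece. Every finite subset of $p\setminus m$ is contained in some $p_l\cap[m_l,n_l)$, and so is shared. This contradicts $(*)$.

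Applying Observation 15 to $t_1$ and $t_2$, we get for each $j$ a set $A^j\in D_h$ such that all members of $\Ss_j\cap A^j$ are shared. By Observation 12, there is $X\notin I$ such that for every $j$ we have $[X\setminus m]^{<\omega}\subseteq A^j$ for all large $m$. By 9(b), $X$ contains a piece. So there are $j$, an infinite $p\in P_j$ and $m$ such that
\[
p\setminus m\subseteq X\quad\text{and}\quad[X\setminus m]^{<\omega}\subseteq A^j.
\]
We show by induction on $n\ge m$ that $p\cap[m,n)$ is shared. For $n=m$ this set is empty. If $p\cap[m,n)$ is shared, then $p\cap[m,n]\in\Ss_j\cap A^j$, so $p\cap[m,n+1)$ is shared as well. Hence all finite subsets of the piece $p\setminus m$ are shared, contradicting $(*)$. Only Fact 11 remains to be proved. $\square$

\textbf{Proof of Fact 11:} The set $\DD$ is closed. It is nonempty because $\omega\setminus m\notin I$, so that $V_m\setminus L_k\ne\emptyset$ for all $m$ and $k$. It is a subsemigroup because the sets $V_m$ and $V\setminus L_k$ are closed under unions.

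For an idempotent $E\in\DD$, let $\DD_E=\{E'\in\DD:E'\le E\}$. This set is closed and contains $E$. To see that it is a subsemigroup, let $E_1,E_2\in\DD_E$ and let $A\in E$ be hereditary. The set $B=\{s:A/s\in E\}$ is hereditary, and it belongs to $E$ because $E\oplus E=E$. Hence $B\in E_1$. For $s\in B$, the set $A/s$ is a hereditary member of $E$, so $A/s\in E_2$. Therefore $A\in E_1\oplus E_2$.

Now consider the idempotents of $\DD$, preordered by $\le$. There is at least one, by the Ellis--Numakura lemma. Given a nonempty chain of them, the corresponding sets $\DD_E$ form a chain of nonempty closed subsemigroups. By compactness, their intersection is again a nonempty closed subsemigroup, and any idempotent in it is a lower bound for the chain. Zorn's lemma now gives a $\le$-minimal idempotent $D\in\DD$, and it satisfies (a)--(c). $\square$

Definitions 3, 5 and 6 are explicit, and the proof of Observation 7(a),(b) makes no use of choice. We therefore also have:

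\textbf{Corollary 16 ($ZF$):} There is a maximal ideal independent family.

Theorem 2 concerns the Boolean algebra $\mathcal P(\omega)/\mathrm{fin}$. We do not know what happens in other quotients:

\textbf{Question:} For which Borel ideals $\mathcal I$ is there an infinite Borel family which is maximal ideal independent modulo $\mathcal I$? Is there one modulo the ideal of sets of density zero?

\textbf{\large References}

[BCFS] S. Bardyla, J. Cancino-Manr\'iquez, V. Fischer and C. B. Switzer, Filters, ideal independence and ideal Mr\'owka spaces, arXiv:2304.04651

[CGM] J. Cancino, O. Guzm\'an and A. W. Miller, Ideal independent families and the ultrafilter number, J. Symb. Log. \textbf{86} (2021), 128--136

[FKLM] V. Fischer, Y. Khomskii, Y. Li and J. Millhouse, Functional projection and complexity reduction, arXiv:2610.17455

[HiSt] N. Hindman and D. Strauss, Algebra in the Stone--\v Cech compactification, second edition, De Gruyter, 2012

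[HwSh:1089] H. Horowitz and S. Shelah, A Borel maximal eventually different family, arXiv:1605.07123

[HwSh:1095] H. Horowitz and S. Shelah, A Borel maximal cofinitary group, arXiv:1610.01344

[HwSh:1151] H. Horowitz and S. Shelah, On the definability of mad families of vector spaces, arXiv:1811.03753

[Ke] A. S. Kechris, Classical descriptive set theory, Springer, 1995

[Ma] A. R. D. Mathias, Happy families, Ann. Math. Logic \textbf{12} (1977), 59--111

[Mi] A. W. Miller, Infinite combinatorics and definability, Ann. Pure Appl. Logic \textbf{41} (1989), 179--203

[MiSc] J. Millhouse and L. Schembecker, Coanalytic families of functions, preprint

[Mo] J. D. Monk, Maximal irredundance and maximal ideal independence in Boolean algebras, J. Symb. Log. \textbf{73} (2008), 261--275

[Sc] D. Schrittesser, On Horowitz and Shelah's Borel maximal eventually different family, arXiv:1703.01806

[T\"o] A. T\"ornquist, Definability and almost disjoint families, Adv. Math. \textbf{330} (2018), 61--73

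\end{document}
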